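\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{remarks}{Remarks}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}

\title{A Chv\'atal--Erd\H{o}s theorem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for each $k\ge3$ there is a constant $C$ such that every $k$-uniform hypergraph whose connectivity is at least $C$ times its independence number, and whose order is divisible by $k-1$, has a loose Hamilton cycle. This is best possible up to the value of $C$. No density is assumed. The theorem contains the results on loose Hamilton cycles of Lenz, Mubayi and Mycroft for quasirandom hypergraphs, and of Han, Im, Kim and Yang for dense hypergraphs without large partite holes.
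\end{abstract}

\section{Introduction}

A \emph{$k$-graph} is a hypergraph whose edges all have size $k$. The \emph{expansion} of a graph is the $k$-graph formed by adding $k-2$ new vertices to each edge, with different vertices for different edges. \emph{Loose cycles} and \emph{loose paths} are the expansions of cycles and paths, and the \emph{ends} of a loose path are those of the underlying path. A loose cycle or path in a $k$-graph $H$ is \emph{Hamilton} if it contains every vertex of $H$. When $H$ has $n$ vertices, such a cycle requires $n\equiv0$, and such a path requires $n\equiv1$, modulo $k-1$.

We ask how little a $k$-graph needs to have in common with a random one in order to contain a loose Hamilton cycle. Two kinds of sufficient condition are relevant.

\subsection{Quasirandomness conditions}

For $X_1,\dots,X_k\subseteq V(H)$, let $e(X_1,\dots,X_k)$ count the tuples in $X_1\times\dots\times X_k$ which form an edge. Write $\delta_1(H)$ for the minimum vertex degree. Our starting point is a theorem of Lenz, Mubayi and Mycroft~\cite{LMM}.

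\begin{thm}[\cite{LMM}]\label{lmm}
Given $k$ and $p,\eps>0$, there is $\mu>0$ such that the following holds for all large $n$ divisible by $k-1$. If an $n$-vertex $k$-graph $H$ has $\delta_1(H)\ge\eps n^{k-1}$ and $e(X_1,\dots,X_k)\ge p\prod|X_i|-\mu n^k$ for all $X_1,\dots,X_k$, then it has a loose Hamilton cycle.
\end{thm}

Let $\alpha^*(H)$ be the largest $m$ for which there are $m$-sets $X_1,\dots,X_k$, not necessarily disjoint, with $e(X_1,\dots,X_k)=0$. Following work of McDiarmid and Yolov~\cite{MY} on graphs, Han, Im, Kim and Yang~\cite{HIKY} showed that the second hypothesis of Theorem~\ref{lmm} can be weakened to $\alpha^*(H)\le\mu n$. Their theorem still concerns dense $k$-graphs, as does the general framework of Lang and Sanhueza-Matamala~\cite{LS}. H\`an, Han and Morris~\cite{HHM} treated $k$-graphs of small density $p$. They assume accurate edge counts whenever $\prod|X_i|\ge\eps p^{k-1}n^k$, so smaller sets must be controlled as $p$ decreases.

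The most basic property of a random $k$-graph is that every large set contains an edge. As noted in~\cite{LMM}, conditions on single sets cannot suffice, because of the disjoint union of two cliques. We show that poor connectivity is the only reason for this failure.

\subsection{Connectivity conditions}

The \emph{independence number} $\alpha(H)$ is the largest size of a vertex set containing no edge. We call $H$ \emph{connected} if for each partition of $V(H)$ into two nonempty parts some edge meets both. The \emph{connectivity} $\kappa(H)$ is the least number of vertices whose deletion, together with all edges meeting them, leaves a $k$-graph which is disconnected or has at most one vertex.

\begin{thm}[Chv\'atal and Erd\H{o}s~\cite{CE}]\label{ce}
Every graph $G$ with at least three vertices and $\kappa(G)\ge\alpha(G)$ has a Hamilton cycle.
\end{thm}

For digraphs, an analogue with a linear bound was recently proved by Ai, Hao and Shi~\cite{AHS}, after a near-linear bound of Li and Ning~\cite{LN}. For $k\ge3$ we know of no earlier result in which connectivity exceeding some function of $\alpha(H)$ forces a loose Hamilton cycle.

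\subsection{New results}

Our main theorem extends Theorem~\ref{ce}, up to a constant factor, to every uniformity.

\begin{thm}\label{main}
For each $k\ge3$ there is $C$ such that the following hold for every $n$-vertex $k$-graph $H$ with $\kappa(H)\ge C\alpha(H)$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $n\equiv0\pmod{k-1}$, then $H$ has a loose Hamilton cycle.
\item If $n\equiv1\pmod{k-1}$, then any two vertices are the ends of a loose Hamilton path.
\end{enumerate}
\end{thm}

A \emph{link} of a vertex $v$ is a $(k-1)$-set which forms an edge with $v$.

\begin{cor}\label{holes}
Conclusions (a) and (b) hold if every vertex has $(C+1)\alpha^*(H)$ disjoint links.
\end{cor}

\begin{proof}
After fewer than $C\alpha^*(H)$ vertices are deleted, every component has more than $\alpha^*(H)$ vertices, so there is only one component. Hence $\kappa(H)\ge C\alpha^*(H)\ge C\alpha(H)$.
\end{proof}

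\begin{remarks}\leavevmode
\begin{itemize}
\item A vertex of degree $\eps n^{k-1}$ has at least $\eps n/k$ disjoint links, and the $k$-graphs in Theorem~\ref{lmm} have $\alpha^*(H)\le(\mu/p)^{1/k}n$. So Corollary~\ref{holes} implies Theorem~\ref{lmm} and its strengthening in~\cite{HIKY}.
\item If any two edges share at most one vertex, the hypothesis of Corollary~\ref{holes} is just $\delta_1(H)\ge(C+1)\alpha^*(H)$. Such $k$-graphs have only $O(n^2)$ edges.
\item There is no analogue for cycles whose consecutive edges share $\ell\ge2$ vertices. The quasirandom examples in~\cite[Section 4]{LMM} have no such Hamilton cycle, and they satisfy $\kappa/\alpha\to\infty$.
\end{itemize}
\end{remarks}

The linear bound is necessary, and the theorem also has no analogue for perfect matchings.

\begin{prop}\label{constr}
Let $k\ge3$ and $t>k$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Some $k$-graph on $(k-1)t$ vertices with $\alpha=t+k-1$ and $\kappa>(k-2)t-k$ has no loose Hamilton cycle.
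\item Some $k$-graph on $kt$ vertices with $\alpha\le k^2$ and $\kappa\ge t-k$ has no perfect matching.
\end{enumerate}
\end{prop}

Thus $C\ge k-2$, whereas our proof gives a very large constant.

\begin{problem}
Does Theorem~\ref{main} hold with $C$ linear in $k$?
\end{problem}

\subsection{Structure and notation of this paper}

Section~\ref{method} states three key lemmas and deduces Theorem~\ref{main}. The lemmas are proved in Section~\ref{proofs}, and Proposition~\ref{constr} in Section~\ref{avoid}.

From now on $k\ge3$ is fixed, $H$ has vertex set $V$, and $\alpha=\alpha(H)$. Constants, including those in $O(\cdot)$, depend only on $k$ unless stated otherwise. All paths and cycles are loose. The \emph{length} of a path is its number of edges, its \emph{interior} consists of all vertices but its ends, and its \emph{joints} are its vertices of degree two. A \emph{linear forest} is a family of disjoint paths of positive length.

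Let $\Pi$ be a set of disjoint pairs of vertices, with union $V(\Pi)$. Paths and cycles \emph{in $H+\Pi$} may use these pairs as edges, with no added vertices. A set is \emph{$\Pi$-coverable} if it is the vertex set of a linear forest in $H$ whose pairs of ends are exactly the members of $\Pi$. Such a set has size $|\Pi|$ modulo $k-1$. A \emph{$p$-random} subset contains each element independently with probability~$p$.

\section{The absorbing method}\label{method}

As in the method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, we set aside a flexible structure, cover nearly everything else, and absorb what remains. Our hypotheses cause three difficulties, and each key lemma deals with one of them.

First, we can afford to prepare only $O(\alpha)$ vertices for absorption, while $n$ may be far larger. The \emph{funnel lemma} confines all leftover vertices and path ends to a set $U$ of size $O(\alpha)$ chosen in advance. It moves them down a sequence of levels, in the spirit of iterative absorption~\cite{GKLO}.

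Second, we have no supply of small absorbers. However, the funnel lemma shows that a $2^{-O(\alpha)}$ proportion of the subsets of a large set can be covered exactly. The \emph{absorbing lemma} turns this into flexibility, by a density increment of the kind used for set systems by Frankl and R\"odl~\cite{FR}.

Third, this flexibility is local, and it preserves sizes modulo $k-1$. The \emph{network lemma} joins the flexible pieces so that their residues can be corrected and their paths form a single cycle.

We begin with two auxiliary statements about connectivity.

\begin{definition}
A set $W\subseteq V$ is \emph{$t$-robust} if, for every $Z$ with $|Z|<t$, the $k$-graph $H[W\sm Z]$ is connected and every vertex of $H$ has a link in $W\sm Z$.
\end{definition}

Supersets of a $t$-robust set are $t$-robust, and deleting $s$ vertices leaves a $(t-s)$-robust set. Every vertex has at least $t/k$ disjoint links in a $t$-robust set.

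\begin{lemma}\label{sampling}
For each $0<p\le1$ there is $c=c(k,p)>0$ such that, if $\alpha\le c\kappa(H)$, then a $p$-random subset of $V$ is $c\kappa(H)$-robust with probability at least $9/10$.
\end{lemma}

\begin{lemma}\label{pairing}
There is a constant $C_0$ with the following property. Let $E\subseteq V$ have even size, and let $R\subseteq V\sm E$ be $C_0(\alpha+|E|)$-robust. Then $E$ is the set of ends of a linear forest in $H[E\cup R]$ with at most $C_0(\alpha+|E|)$ vertices.
\end{lemma}

The first key lemma needs no connectivity.

\begin{lemma}[Funnel lemma]\label{funnel}
There are constants $C_1,p>0$ such that every $V_0\subseteq V$ has a random pair of disjoint subsets $A,U$ with the following properties.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\E|U|\le C_1\alpha$, and in a suitable coupling $A$ is disjoint from a $p$-random subset of $V$.
\item Let $X\subseteq V_0\sm(A\cup U)$, and let $\Pi$ be a set of disjoint pairs in $V\sm(A\cup U\cup X)$. Suppose that each vertex of $V(\Pi)$ has $C_1|\Pi|$ disjoint links in $X$. Then $H+\Pi$ contains a linear forest $F$ which uses every pair of $\Pi$, has all its ends in $U$, and satisfies $V(F)\sm U=A\cup X\cup V(\Pi)$.
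\end{enumerate}
\end{lemma}

\begin{definition}
Two subsets $z,z'$ of a set $Q\subseteq V$ differ by an \emph{exchange} if $H$ has paths $P,P'$ with the same ends such that
\[
V(P)\subseteq z,\qquad V(P')\subseteq z',\qquad z\sm V(P)=z'\sm V(P').
\]
We write $\sim$ for the equivalence relation on subsets of $Q$ generated by exchanges.
\end{definition}

The other two key lemmas concern the following \emph{game on a set $W$}, with a parameter $q$. Initially all vertices of $W$ are \emph{free}. In round $i$, Cleaner first removes some vertices from the free set. Builder then either stops, or \emph{claims} a set $Q_i$ of at most $q$ free vertices and names a subset $z_i\subseteq Q_i$. Claimed vertices are no longer free. The relation $z_i'\sim z_i$ always refers to subsets of $Q_i$.

\begin{lemma}[Absorbing lemma]\label{absorbing}
For each $q$ there is $C_2=C_2(q)$ with the following property. Let $W,S$ be disjoint sets, and let $\Pi_0$ be a set of disjoint pairs in $S$. Suppose that $x\cup S$ is $\Pi_0$-coverable for at least $2^{|W|-m}$ sets $x\subseteq W$. Then Cleaner can ensure the following.
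\begin{enumerate}[label=(\alph*),noitemsep]
\item At Builder's turn in round $t$, at most $C_2(m+t)$ vertices of $W$ are not free.
\item If Builder stops in round $t$, then there are a set $B\subseteq(S\cup W)\sm\bigcup Q_i$ and a set $\Pi$ of at most $|\Pi_0|+C_2(m+t)$ disjoint pairs in $B$ such that $B\cup\bigcup(Q_i\sm z_i')$ is $\Pi$-coverable whenever $z_i'\sim z_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Network lemma]\label{network}
There are constants $q,C_3$ with the following property. Let $U,W,R$ be disjoint sets, let $t=C_3(\alpha+|U|)$, and let $R$ be $t$-robust. Builder has a strategy which stops within $t$ rounds, provided that the free set is $t$-robust at his turns in these rounds. It yields sets $X_0\subseteq\bigcup z_i$ and $R_0\subseteq R$, with $|R_0|\le t$, for which the following holds.

Let $\Sigma$ be a set of disjoint pairs in $U$, let $U_0\subseteq U\sm V(\Sigma)$, and suppose that
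\begin{equation}\label{cong}
|\Sigma|+|U_0|+|R_0|+\sum|z_i|-|X_0|\equiv0\pmod{k-1}.
\end{equation}
Then there are sets $z_i'\sim z_i$ with $X_0\subseteq\bigcup z_i'$, and a cycle in $H+\Sigma$ which uses every pair of $\Sigma$ and has vertex set $V(\Sigma)\cup U_0\cup R_0\cup(\bigcup z_i'\sm X_0)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Gamma$ be empty in case (a), and let it consist of the given pair in case (b). Then $n\equiv|\Gamma|\pmod{k-1}$, and we seek a Hamilton cycle of $H+\Gamma$ using $\Gamma$.

Apply Lemma~\ref{funnel} to $V\sm V(\Gamma)$ to obtain $(A,U)$, and then to $V\sm(V(\Gamma)\cup A\cup U)$ to obtain $(A',U')$. The set $A\cup A'$ avoids a $p^2$-random subset of $V$, which we split randomly into two $(p^2/2)$-random sets. By Lemma~\ref{sampling} and Markov's inequality, there is an outcome in which both sets are $c\kappa(H)$-robust and $|U|,|U'|\le4C_1\alpha$. Remove $U\cup U'\cup V(\Gamma)$ from these two sets and call the results $W$ and $R$. We take $C$ large in terms of all the other constants. Then $W$ and $R$ meet each robustness requirement below, even after the deletion of $O(\alpha)$ vertices.

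We first find many coverable sets. For each $E\subseteq U'$ of even size, fix a linear forest $L(E)$ in $H[E\cup R]$ as in Lemma~\ref{pairing}. For each $x\subseteq W$, the pair $(A',U')$ gives a linear forest $F_x$ with $V(F_x)\sm U'=A'\cup x$, whose set of ends $E_x$ lies in $U'$. Each component of $F_x\cup L(E_x)$ is a cyclic chain of paths. Delete the edges and interior of one path of $L(E_x)$ from each component. This leaves a linear forest with vertex set $x\cup S$ and pairs of ends $\Pi_0$, say, where
\[
S\subseteq A'\cup U'\cup R,\qquad |S\cap R|=O(\alpha),\qquad V(\Pi_0)\subseteq U'.
\]
To determine $(S,\Pi_0)$, it suffices to say of each vertex of $U'$ whether it is outside $F_x$, interior to $F_x$, an end of a retained path of $L(E_x)$, or an end of a deleted one. So one pair $(S,\Pi_0)$ occurs for at least $2^{|W|-2|U'|}$ sets $x$.

Now let Cleaner follow Lemma~\ref{absorbing} with $m=2|U'|$, and let Builder follow Lemma~\ref{network} for $U$, $W$ and $R\sm S$. During the first $C_3(\alpha+|U|)$ rounds only $O(\alpha)$ vertices cease to be free. Hence Builder stops, and we obtain $B,\Pi,X_0,R_0$, with $|\Pi|=O(\alpha)$. Put
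\[
X=V\sm\Big(A\cup U\cup V(\Gamma)\cup B\cup R_0\cup\big(\textstyle\bigcup Q_i\sm X_0\big)\Big).
\]
Since $X\supseteq R\sm(S\cup R_0)$, Lemma~\ref{funnel}(b) applies to $(A,U)$, $X$ and $\Pi\cup\Gamma$. Let $F$ be the resulting linear forest, let $\Sigma$ be its set of pairs of ends, and let $U_0=U\sm V(F)$. Then $V$ is partitioned into
\[
V(F)\sm V(\Pi),\qquad B\cup\textstyle\bigcup(Q_i\sm z_i),\qquad U_0,\qquad R_0,\qquad \textstyle\bigcup z_i\sm X_0 .
\]
Modulo $k-1$, the first two parts have sizes $|\Sigma|+|\Gamma|-|\Pi|$ and $|\Pi|$. So \eqref{cong} holds, and Lemma~\ref{network} gives sets $z_i'$ and a cycle in $H+\Sigma$. Replace the pairs of $\Sigma$ by the paths of $F$. Then replace the pairs of $\Pi$ by paths covering $B\cup\bigcup(Q_i\sm z_i')$. The result is the required Hamilton cycle.
\end{proof}

\section{Proofs of the key lemmas}\label{proofs}

Besides Hall's theorem and the Chernoff bound, we use two published results. The first is stated with a slightly stronger hypothesis than the original.

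\begin{thm}[Haxell~\cite{Hax}]\label{haxell}
Let $\mathcal H_1,\dots,\mathcal H_m$ be families of nonempty sets of size at most $r$. Suppose that for every nonempty $J\subseteq\{1,\dots,m\}$ and every set $Z$ with $|Z|\le2r|J|$, some member of $\bigcup_{j\in J}\mathcal H_j$ avoids $Z$. Then there are pairwise disjoint sets $e_j\in\mathcal H_j$.
\end{thm}

\begin{thm}[Thomassen~\cite{Tho}]\label{thomassen}
Let $h\ge2$, and let $G$ be a loopless $(2h^2+h)$-edge-connected multigraph. If integers $d_v$ satisfy $\sum_v d_v\equiv e(G)\pmod h$, then $G$ has an orientation in which each vertex $v$ has outdegree $d_v$ modulo $h$.
\end{thm}

A \emph{tree} is a $k$-graph grown from one vertex by repeatedly adding an edge with exactly one old vertex. The next lemma is our main way of using the independence number.

\begin{lemma}\label{degen}
Let $0<\delta\le1$ and $d\ge1$.
\begin{enumerate}[label=(\alph*),noitemsep]
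\item Let $Y_1,\dots,Y_m$ be disjoint, and let $Z_i\subseteq Y_1\cup\dots\cup Y_{i-1}$ meet every edge within $Y_1\cup\dots\cup Y_i$ which meets $Y_i$. Then $\sum|Y_i|\le\alpha/\delta+\delta\sum|Z_i|$.
\item Let $v_1,\dots,v_m$ be distinct. If for each $i$ some set of at most $d$ vertices meets all links of $v_i$ within $\{v_1,\dots,v_{i-1}\}$, then $m\le4d\alpha$.
\item Every set of more than $4d\alpha$ vertices contains every tree with at most $d$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Select each index independently with probability $\delta$. The union of the selected $Y_i$, minus the union of the selected $Z_i$, is independent. Its expected size is at least $\delta\sum|Y_i|-\delta^2\sum|Z_i|$. This proves (a), and $\delta=1/(2d)$ gives (b). For (c), repeatedly delete a vertex whose links in the current set can all be met by $d$ vertices. By (b), applied in reverse order, a nonempty set remains. The tree embeds greedily in that set.
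\end{proof}

Similar statements to Lemma~\ref{sampling} appear for digraphs in~\cite{AHS,LN}.

\begin{proof}[Proof of Lemma~\ref{sampling}]
Put $\kappa=\kappa(H)$, $\rho=(p/4)^k$ and $m=\rho\kappa/(2k)$. Let $W_1,W_2$ be independent $(p/4)$-random sets. The maximum number $\nu(v)$ of disjoint links of $v$ is at least $\kappa/k$. By Lemma~\ref{degen}(b), at most $4kj\alpha$ vertices have $\nu(v)=j$. So by the Chernoff bound every vertex has $m$ disjoint links in $W_1$, except with probability at most $\sum_{j\ge\kappa/k}4kj\alpha e^{-\rho j/8}$.

Suppose this holds. Then $H[W_1]$ has at most $\alpha$ components, each with at least $m$ vertices. Assign each vertex outside $W_1$ to a component meeting one of its links in $W_1$. Each division of the components into two nonempty groups now partitions $V$ into two parts of size at least $m$. A maximal matching of edges meeting both parts has at least $m/k$ edges, as otherwise its vertices would disconnect $H$. Except with probability $2^\alpha e^{-\rho m/k}$, the set $W_2$ contains such an edge for every division, and then $W_1\cup W_2$ is $1$-robust. So for small enough $c$, a $(p/2)$-random set fails to be $1$-robust with probability at most $e^{-2c\kappa}$.

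If $Z$ shows that a set is not $c\kappa$-robust, then a $(1/2)$-random subset of that set avoids $Z$ with probability at least $2^{-c\kappa}$, and in that case is not $1$-robust. Hence a $p$-random set fails to be $c\kappa$-robust with probability at most $2^{c\kappa}e^{-2c\kappa}$. This is below $1/10$, as $c\kappa\ge\alpha\ge2$.
\end{proof}

\subsection{The funnel lemma}

In a graph of maximum degree at most $2ksD$, each connected $s$-set of vertices meets boundedly many others. So these sets can be divided into a bounded number $r(s,D)$ of families, each consisting of disjoint sets. Define
\begin{gather*}
s_1=8k,\quad D_1=10ks_1,\quad r_1=r(s_1,D_1),\quad g=kr_1,\quad D_0=100kg,\quad L=5kD_0,\\
s_2=4k+8k^2(2kL)^2,\quad D_2=s_2D_0,\quad r_2=r(s_2,D_2).
\end{gather*}

\paragraph{The construction.}
We place each vertex of $V_0$ on a \emph{level} $b\ge0$. Some vertices become \emph{centres}. A centre comes with $r_1$ disjoint links on its own level, and together they form its \emph{star}. The centres on each level are distributed among the following sets, all initially empty:
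\begin{itemize}[noitemsep]
\item $s_1$ \emph{end pools} of capacity $D_1$, and $s_2$ \emph{vertex pools} of capacity $D_2$;
\item an \emph{entry pool} and a \emph{cutting pool}, both of capacity $D_0$;
\item $r_1$ \emph{end stocks} and $r_2$ \emph{vertex stocks}.
\end{itemize}
The \emph{clients} of an end pool on level $b$ are the centres on level $b+1$. The clients of any other pool on level $b$ are all vertices on level $b+1$. Each client will be assigned a link inside the pool. A member of a pool of capacity $D$ is \emph{full} once it lies in the links of at least $D$ clients. A pool is \emph{ready} if every unplaced vertex has a link consisting of members which are not full.

A nonempty set $Y$ of unplaced vertices is \emph{bad} for a stock $I$ if some $Z\subseteq I$ with $|Z|\le k|Y|$ meets every edge within $Y\cup I$ which meets $Y$. Each stock selects a bad set and keeps it until all its vertices have been placed. It then selects another, and so on. When there is none to select, the stock is \emph{ready}.

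While unplaced vertices remain, perform the following step.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Choose a pool or stock which is not ready, on the lowest possible level $b$. For a pool, let $v$ be a vertex showing that it is not ready. For a stock, let $v$ be an unplaced vertex of its selected set.
\item If $v$ has $r_1$ disjoint links of unplaced vertices, place $v$ and $r_1$ such links on level $b$, and toss a fair coin. On heads, $v$ becomes a centre with these links and joins the chosen pool or stock. If there are no such links, place $v$ alone on level $b$.
\item If $b\ge1$, assign to each new client of each pool on level $b-1$ a link whose members were not full before this step. This is possible because these pools were ready.
\end{enumerate}
Let $U$ be level $0$, and let $A$ be the union of the stars on the other levels. The outcome has two properties.
\begin{enumerate}[label=(F\arabic*),noitemsep]
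\item A member of a pool of capacity $D$ lies in the links of at most $2D$ clients.
\item Let $I$ be a stock on level $b-1$, let $Y$ be a nonempty set on level $b$, and let $Z\subseteq I$ satisfy $|Z|\le k|Y|$. Then some edge within $Y\cup(I\sm Z)$ meets $Y$.
\end{enumerate}
Property (F1) holds because a step places at most $g$ vertices and at most one centre. Property (F2) holds because $I$ was ready before any vertex was placed on level $b$.

\begin{proof}[Proof of Lemma~\ref{funnel}(a)]
Let $p=1/(2g)$, and reveal a $p$-random set as vertices are placed. It meets the vertices placed in a step with probability at most $1/2$. We may couple the coin to show tails whenever it does, so that $A$ avoids this set.

Let level $b$ have $N_b$ vertices and $P_b$ centres. By Lemma~\ref{degen}(b), in reverse order, at most $4g\alpha$ vertices are placed alone. Hence $\E N_b\le4g\alpha+2g\,\E P_b$.

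The members of a pool which never become full form an independent set, since none of them has a link among the earlier ones. So a pool of capacity $D$ with $N$ clients has at most $\alpha+kN/D$ members.

Let $Y_1,Y_2,\dots$ be the sets selected by a stock $I$ on level $b$. They are disjoint, and their vertices are placed on levels at most $b$. Apply Lemma~\ref{degen}(a) to the sets $I\cap Y_j$, with $\delta=1/(100kg(r_1+r_2))$. This gives $|I|\le\alpha/\delta+\delta k(N_0+\dots+N_b)$. Summing over all pools and stocks on level $b$,
\[
P_b\le O(\alpha)+\frac{P_{b+1}}{10}+\frac{3N_{b+1}}{100g}+\frac{N_0+\dots+N_b}{100g}.
\]
Put $\bar P=\sum_b2^{-b}\E P_b$ and $\bar N=\sum_b2^{-b}\E N_b$. Then
\[
\bar N\le O(\alpha)+2g\bar P,\qquad \bar P\le O(\alpha)+\frac{\bar P}5+\frac{8\bar N}{100g}.
\]
It follows that $\bar P=O(\alpha)$, and so $\E|U|\le\bar N=O(\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{funnel}(b)]
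Begin with $F=\Pi$. For each $v\in V(\Pi)$, choose a link $f\subseteq X$ and a vertex $u\in f$. Extend $F$ from $v$ to $u$, and then along the link assigned to $u$ in the entry pool below it. By (F1), earlier choices rule out at most $2k(1+2D_0)|\Pi|$ of the disjoint links of $v$. So for large $C_1$ these extensions can be made disjoint.

We now treat the levels $b\ge1$ from the top down, maintaining the following at the start of stage~$b$.
\begin{itemize}[noitemsep]
\item $F$ covers all vertices of $A\cup X$ above level $b$.
\item Every end of $F$ is a centre on a level at most $b$.
\item The only vertices of stars on levels at most $b$ which lie in $F$ are centres on level $b$ and members of entry pools.
\end{itemize}
After stage $1$, the forest $F$ is as required.

All pools and stocks used in stage $b$ are on level $b-1$. For the $s_1$ end pools, and separately for the $s_2$ vertex pools, define the \emph{conflict graph} by joining two clients if their links in one of these pools intersect. For $s$ pools of capacity $D$, it has maximum degree at most $2ksD$. We use the following observation.
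\begin{itemize}
\item[$(*)$] If a set of clients contains no connected $s$-set, then its members have disjoint links in these $s$ pools. Indeed, give the $j$th vertex of each component its link in the $j$th pool.
\end{itemize}

\emph{Step 1: the ends on level $b$.}
Divide the connected $s_1$-sets of the conflict graph of the end pools into $r_1$ families of disjoint sets. For $i=1,\dots,r_1$ do the following. Let $I$ be the $i$th end stock, and let $Y_1,\dots,Y_m$ be those sets of the $i$th family which consist of current ends of $F$. A path has two ends, so by Hall's theorem we can choose $4k$ vertices from each $Y_j$, with all chosen vertices on distinct paths. For each chosen $v$, let $v^*$ be a vertex in the $i$th link of its star. Let $Y_j^*$ be the set of these vertices arising from $Y_j$.

Let $\mathcal H_j$ consist of the edges within $I\cup Y_1^*\cup\dots\cup Y_m^*$ which meet $Y_j^*$. If $|Z|\le2k|J|$, then $Y=\bigcup_{j\in J}Y_j^*\sm Z$ has size at least $2k|J|$, so (F2) gives a member of $\bigcup_{j\in J}\mathcal H_j$ avoiding $Z$. Theorem~\ref{haxell} therefore gives disjoint edges $e_j\in\mathcal H_j$.

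For each $j$ take $v^*\in e_j\cap Y_j^*$, and extend $F$ from $v$ to $v^*$ within the star of $v$. If $e_j$ meets $I$, continue along $e_j$ and end in $I$. Otherwise continue along $e_j$ to another vertex $w^*$, and then to $w$. No cycle is formed, since the chosen ends lie on distinct paths. Now each $Y_j$ contains a vertex which is not an end.

After all $r_1$ repetitions, $(*)$ lets us extend the remaining ends on level $b$ into the end pools.

\emph{Step 2: long paths.}
Partition the uncovered vertices of $A\cup X$ on level $b$ into paths $P_1,P_2,\dots$, each as long as possible within the vertices not yet taken. Here single vertices count as paths. For each end of each $P_i$ of length greater than $2L$, consider the links in the cutting pool of the $L$ joints nearest that end. A set of $2k|J|$ vertices meets the links of at most $4kD_0|J|<L|J|$ joints. So by Theorem~\ref{haxell} we can choose one such joint for each end, with all their links disjoint. For each long $P_i$, add to $F$ the subpath between its two chosen joints, extended at both ends into the cutting pool.

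Let $X'$ be the set of vertices of the $P_i$ which remain uncovered. We claim that
\begin{equation}\label{ratio}
\text{every }Y\subseteq X'\text{ has an independent subset of size at least }|Y|/(2kL)^2.
\end{equation}
Each $P_i$ has at most $2kL$ vertices in $X'$. Each of these is an end of a path within $P_i$ which omits at most $L$ of its edges. Take $Y'\subseteq Y$ of size at least $|Y|/(2kL)$ with at most one vertex from each $P_i$.

Suppose that $Y'$ contains a path of length $2L+1$. Let $v\in V(P_i)$ be its vertex with $i$ least. Then $v$ is an end of a path of length at least $L+1$ whose other vertices lie in later paths $P_j$. Appending this to the path within $P_i$ ending at $v$ contradicts the choice of $P_i$.

So all paths in $Y'$ have at most $2kL$ vertices. Partition $Y'$ into successively longest paths, and take one end of each. These ends are independent, since an edge among them would extend the earliest path it meets. This proves \eqref{ratio}.

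\emph{Step 3: the remaining vertices.}
Divide the connected $s_2$-sets of the conflict graph of the vertex pools into $r_2$ families of disjoint sets. For $i=1,\dots,r_2$ do the following. Let $I$ be the $i$th vertex stock, and let $Y_1,\dots,Y_m$ be those sets of the $i$th family which consist of currently uncovered vertices of $X'$. Let $\mathcal H_j$ consist of the vertex sets of paths of length two within $I\cup Y_1\cup\dots\cup Y_m$ which meet $Y_j$ and have both ends in $I$.

To check the hypothesis of Theorem~\ref{haxell}, let $|Z|\le4k|J|$. By \eqref{ratio} there is an independent set $Y\subseteq\bigcup_{j\in J}Y_j\sm Z$ with $|Y|\ge8k^2|J|$. Take a maximal matching $\mathcal M$ of edges within $Y\cup(I\sm Z)$ which meet $Y$. The set $Z'=I\cap(Z\cup V(\mathcal M))$ has size at most $4k|J|+(k-1)|\mathcal M|$. If $|\mathcal M|<4k|J|$, then $|Y\sm V(\mathcal M)|\ge4k^2|J|\ge|Z'|$, and (F2) contradicts maximality. Thus $|\mathcal M|\ge4k|J|$, and so $|Z'|\le k|\mathcal M|$.

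Choose one vertex of $Y$ from each edge of $\mathcal M$, and apply (F2) to these vertices and $Z'$. We obtain an edge $e'$ which avoids $Z$ and meets some $e\in\mathcal M$ in exactly one vertex, lying in $Y$. Both $e$ and $e'$ meet $I$, as $Y$ is independent. So they form the required path.

Theorem~\ref{haxell} now gives disjoint paths, one meeting each $Y_j$, and we add them to $F$. After all $r_2$ repetitions, $(*)$ gives disjoint links in the vertex pools for the uncovered vertices of $X'$. Add the corresponding edges to $F$, each as a path with both ends in the link. This is possible as $k\ge3$, and it completes stage $b$.
\end{proof}

\subsection{The absorbing lemma}

\begin{proof}[Proof of Lemma~\ref{absorbing}]
Cleaner maintains a set $S$ and a set $\Pi$ of disjoint pairs in $S$, starting from the given $S$ and $\Pi_0$. Let $W'$ be the current free set. Let $\F$ be the family of all $x\subseteq W'$ such that
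\[
x\cup S\cup\textstyle\bigcup(Q_i\sm z_i')\ \text{ is $\Pi$-coverable for all choices of }z_i'\sim z_i,
\]
where $i$ runs over the claims made so far. Write $\mu=|\F|/2^{|W'|}$ for its density. Initially $\mu\ge2^{-m}$.

Let $Q\subseteq W'$ have size at most $q$, let $y\subseteq Q$, and let $\pi$ be empty or consist of one pair in $y$. Define $\F[y,\pi]$ in the same way as $\F$, with $W'\sm Q$, $S\cup y$ and $\Pi\cup\pi$ in place of $W'$, $S$ and $\Pi$. Put $\eps=2^{-2q-3}$. On his turn, as long as some $\F[y,\pi]$ has density greater than $(1+\eps)\mu$, Cleaner makes the corresponding replacement.

We claim that each move of Builder then reduces $\mu$ by a factor of at most two. Suppose that he claims $Q$ and names $z_*$. The families $\F[y,\emptyset]$ with $y\subseteq Q$ are the sections of $\F$, so their average density is $\mu$. None has density above $(1+\eps)\mu$, so each has density at least $(1-2^q\eps)\mu$.

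Let $z,z'\subseteq Q$ differ by an exchange of paths $P,P'$, and let $\pi$ consist of their common pair of ends. Put $y=Q\sm z$ and $y'=Q\sm z'$. Then $y\cup V(P)=y'\cup V(P')$. Adding $P$ or $P'$ to a linear forest as a new path shows that
\[
\F[y,\emptyset]\cup\F[y',\emptyset]\subseteq\F[y\cup V(P),\pi].
\]
The right-hand side has density at most $(1+\eps)\mu$. So $\F[y,\emptyset]\sm\F[y',\emptyset]$ has density at most $2^{q+1}\eps\mu$.

After Builder's move the family is $\bigcap_{z\sim z_*}\F[Q\sm z,\emptyset]$. The equivalence class of $z_*$ is connected by fewer than $2^q$ exchanges. Hence this family has density at least $(1-2^q\eps-2^{2q+1}\eps)\mu\ge\mu/2$, as claimed.

Since $\mu\le1$ throughout, Cleaner makes at most $(m+t)/\log_2(1+\eps)$ replacements in the first $t$ rounds. Each removes at most $q$ free vertices and adds at most one pair. This proves (a) and the bound on $|\Pi|$. When Builder stops, $\F$ is nonempty, and we take $B=x\cup S$ for any $x\in\F$.
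\end{proof}

\subsection{Cones and switches}

We next describe a small subgraph in which many sets are equivalent. Let $T$ be a tree with at least one edge, and form $T^+$ by attaching two new pendant edges at each vertex of $T$. A \emph{cone} with \emph{base} $T$ consists of a copy of $T^+$, a further vertex $a$ called the \emph{apex}, and edges $f_u\supseteq\{a,u\}$ for $u\in V(T^+)$, such that the sets $f_u\sm\{a\}$ are disjoint.

Cones are easy to find. Given more than $4|V(T^+)|\alpha$ disjoint links of $a$, choose any vertex from each. By Lemma~\ref{degen}(c) the chosen vertices contain $T^+$, and this gives a cone with apex $a$.

\begin{lemma}\label{cone}
In every cone there is a set $z_0$, disjoint from all $f_v$ with $v\in V(T)$, with the following property. For nonempty $S\subseteq V(T)$ and $v\in V(T)$, put $z(S,v)=z_0\cup S\cup(f_v\sm\{v\})$. Then $z(S,v)\sim z(S',v')$ within the cone whenever $|S|\equiv|S'|\pmod{k-1}$.
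\end{lemma}

\begin{proof}
If $u,w$ are distinct vertices of an edge $e$ of $T^+$, then $f_w$ and $f_u\cup e$ are the vertex sets of two paths from $a$ to $w$. All our exchanges use paths of these forms.

For each $b\in V(T)$, with new pendant edges $e_1,e_2$, choose distinct $u_i,w_i\in e_i\sm\{b\}$. Put the sets $f_{w_1}\sm\{a\}$ and $(f_{u_2}\cup e_2)\sm\{a,b\}$ into $z_0$. If $b$ is absent from the current set, exchanging $f_{w_1}$ for $f_{u_1}\cup e_1$ inserts it. If $b$ is present, exchanging $f_{u_2}\cup e_2$ for $f_{w_2}$ removes it. Apart from $b$, these exchanges alter only vertices used for $b$ alone. So we may temporarily insert or remove any vertices of $T$, and undo this later if their status is unchanged in the meantime.

Let $e$ be an edge of $T$, and let $u,w,w'\in e$ be distinct.
\begin{itemize}[noitemsep]
\item We have $z(S,w)\sim z(S,w')$. Temporarily insert the missing vertices of $e$, and exchange $f_w\cup e$ for $f_{w'}\cup e$. Both are paths from $a$ to $u$.
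\item If $w\in S$ and $w'\notin S$, then $z(S,w)\sim z((S\sm\{w\})\cup\{w'\},w')$. Temporarily remove the other vertices of $S\cap e$. Exchange $f_w$ for $f_u\cup e$, and then $f_u\cup e$ for $f_{w'}$.
\item If $S\cap e=\{w\}$, then $z(S,w)\sim z(S\cup e,u)$ by a single exchange.
\end{itemize}
As $T$ is connected, the first two relations show that the class of $z(S,v)$ depends only on $|S|$. The third changes $|S|$ by $k-1$.
\end{proof}

A \emph{switch} is a cone whose base is a path of length two, with an edge $e$ from $u_1$ to $u_2$ and an edge $e'$ from $u_2$ to $u_3$. Its \emph{corners} are $a,u_1,u_2,u_3$. It has two \emph{settings}, each a pair of disjoint paths between corners. The first is $f_{u_1}$ and $e'$, and the second is $f_{u_3}$ and $e$. By Lemma~\ref{cone},
\begin{equation}\label{switch}
z_0\cup f_{u_1}\cup e'\ \sim\ z_0\cup f_{u_3}\cup e .
\end{equation}
When Builder claims a switch, he names the set on the left. Whenever he claims vertices outside a cone, he includes all of them in the set he names.

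\begin{lemma}\label{switches}
Let $\T$ be a set of vertices which are not free, called \emph{terminals}. Suppose that $q$ and $C'$ are large constants, and that the free set is $C'\alpha$-robust at each of Builder's turns. In $O(\alpha+|\T|)$ moves he can claim switches and the interiors of disjoint paths, called \emph{wires}, such that
\begin{itemize}[noitemsep]
\item each wire joins a corner to another corner or to a terminal;
\item every terminal is an end of a wire, and the wires connect all the switches.
\end{itemize}
\end{lemma}

\begin{proof}
For each terminal, Builder claims a free link together with a switch meeting this link only in its apex. This gives a wire of length one. Call a corner \emph{open} if it is not yet an end of a wire. Later wires will only join different components of the system of switches. A component with $j$ switches therefore always has at least $4j-2(j-1)-j>0$ open corners.

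A \emph{route} is a path of length four from a free vertex to an open corner, with free interior. A free vertex $a$ is \emph{remote} if some set $Z_a\not\ni a$ of at most $8k$ vertices meets the interiors of all routes from $a$. If there is a remote vertex $a$, Builder claims an \emph{extra} switch with apex $a$ which avoids $Z_a$. Otherwise, if there are at least two components, he adds a wire of length at most nine between open corners of different components. When neither rule applies he is done.

To see that this wire exists, suppose otherwise. Two routes from the same vertex with disjoint interiors then end in the same component. Given any two routes from a vertex, there is a third whose interior avoids both of theirs. So all routes from that vertex end in the same component. If $a,a'$ lie in a free edge, choose routes from them whose interiors avoid this edge and each other. These also end in the same component. As the free set is connected, all routes end in one component. But every open corner is the end of a route, which can be built greedily. This is a contradiction.

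Suppose that there are $N$ extra switches at one of Builder's turns. At most $N+|\T|$ wires join two corners. So at least $N-2(N+|\T|)/3$ extra switches have an open corner other than the apex. We claim that this number is at most $\alpha$.

If not, take $\alpha+1$ such switches in order of creation, with apexes $a_j$ and such corners $c_j$. Choose disjoint free links of the $c_j$ avoiding all the sets $Z_{a_j}$, and choose a vertex $v_j$ in each link. Some edge lies within $\{v_1,\dots,v_{\alpha+1}\}$. Let it contain $v_i$ and $v_j$, where $i<j$. The path through $a_j,c_j,v_j,v_i,c_i$ was a route just before the $j$th of these switches was built, and its interior avoids $Z_{a_j}$. This contradiction gives $N\le3\alpha+2|\T|$, and hence the bound on the number of moves.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pairing}]
Apply Lemma~\ref{switches} with $\T=E$ and initial free set $R$, with Cleaner removing nothing. Only $O(\alpha+|E|)$ vertices are claimed, so the free set stays robust if $C_0$ is large. The wires and the cycles $f_{u_1},e,e',f_{u_3}$ of the switches form the expansion of a connected graph of maximum degree three, in which the vertices of $E$ have degree one. A spanning tree of this graph has a subgraph whose vertices of odd degree are exactly those of $E$. All its other degrees are zero or two, so its edges give the required linear forest.
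\end{proof}

\subsection{The network lemma}

Put $h=2(k-1)$, $\theta=2h^2+h$ and $K=2k^3$. Fix $M\ge3\theta+6k^2\theta$ with $M\equiv-1\pmod h$. A path puts \emph{load} one on each end and load two on each interior vertex, and loads from different paths are added. The total load of any path of $H$ is divisible by $h$. We use three kinds of structure.

\paragraph{Hubs.}
A \emph{hub} is a cone whose base is the expansion of the following graph: a path $t_0b_1t_1\cdots b_Mt_M$, with a pendant edge $b_ip_i$ for each $i$. The $t_i$ are its terminals and the $p_i$ are its \emph{ports}. When Builder claims a hub he names $z(S_0,t_0)$, for some subset $S_0$ of the base of size $k-1$. In each hub, $3\theta$ ports are \emph{special}, and the others are \emph{spare} until they are used. The hubs are partitioned into \emph{classes}, each new hub starting in its own class.

\paragraph{Feeders.}
A single port is a \emph{feeder} of depth zero, with itself as root. Suppose that $f$ is a link of $v$, and that the vertices of $f$ are the roots of disjoint feeders of depth $d-1$ avoiding $v$. Together with the edge $f\cup\{v\}$, these form a feeder of depth $d$ with root $v$. The vertices of $f$ are the \emph{children} of $v$, and the ports are the \emph{leaves}. A feeder is \emph{available} if its leaves are spare and its other vertices, except perhaps the root, are free.

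Given a load $\lambda\in\{0,1,2\}$ on its root, we \emph{complete} a feeder by working outwards from the root. At a non-leaf vertex $v$ of current load two, we omit the edge from $v$ to its children. If the load is one, we use this edge as a path from $v$ to a child. If the load is zero, we use it as a path between two children. Every non-leaf vertex ends with load two. So for a feeder with $j$ edges,
\begin{equation}\label{feed}
\text{the total load on the leaves is }\lambda-2j\pmod h .
\end{equation}

\paragraph{Junctions.}
A \emph{junction} between two classes consists of an edge $e$, distinct vertices $t,c,c'\in e$, and two disjoint feeders of depth at most two, meeting $e$ only in their roots $c,c'$. All leaves of the first feeder lie in one of the two classes, and all leaves of the second lie in the other. A junction is built from free vertices and unused ports, with $t$ free, and $t$ becomes a terminal. It has two \emph{settings}: we use $e$ as a path from $t$ to $c$ or from $t$ to $c'$, and then complete both feeders.

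The classes and the junctions between distinct classes form a multigraph. Whenever it has a $\theta$-edge-connected subgraph on at least two vertices, we unite the classes of that subgraph. A multigraph on $j$ vertices with no such subgraph has at most $(\theta-1)(j-1)$ edges, by induction on $j$. So when one new junction causes $j$ classes to be united, at most $\theta(j-1)$ junctions become internal to the new class. Consequently, a class of $N'$ hubs has at most $\theta(N'-1)$ internal junctions. With $N$ hubs there are at most $\theta N$ junctions in total.

\begin{proof}[Proof of Lemma~\ref{network}]
Call a free vertex \emph{poor} if some set of at most $K$ vertices meets all its links which consist of spare ports. At each turn Builder follows the first applicable rule.
\begin{enumerate}[label=(R\arabic*),noitemsep]
\item If the free set contains a hub whose ports are all poor, claim it.
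\item If some $u\in U$ has no feeder, build an available feeder of depth three with root $u$.
\item If there are at least two classes, build a junction.
\end{enumerate}
Building a structure means claiming its free vertices. At first all free vertices are poor, so at least one hub is claimed.

\emph{The rules can be followed.}
Suppose that (R1) does not apply. Then each free vertex has a free link which contains no poor vertex and avoids any $K$ given vertices. Otherwise we could choose poor vertices from many disjoint links and find a hub. So each free vertex is the root of an available feeder of depth two whose other vertices avoid any $k^3$ given vertices. Such a feeder has at most $k^2$ vertices. Applying this to the vertices of a free link of $u$ gives the feeder in (R2).

For (R3), suppose that no junction can be built, and consider available feeders of depth two with free roots. Each has all its leaves in one class. Otherwise it would contain a junction, whose edge is a lower edge with ports in two classes if there is one, and the top edge if not. Also, two disjoint feeders of this kind which meet a free edge only in their roots have the same class.

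Given two such feeders with the same root, choose a free edge through the root which otherwise avoids both. Choose a third feeder, rooted at another vertex of this edge and otherwise avoiding the edge and both feeders. Comparison with it shows that the first two have the same class. So each free vertex has a well-defined class, and the vertices of a free edge have the same class. By connectivity, all free vertices have the same class $\mathcal A$.

If there are $j$ classes, their degrees in the multigraph sum to at most $2\theta(j-1)$. So some class other than $\mathcal A$ has degree at most $2\theta$. A junction uses a special port only in the way described next. If this class has $N'$ hubs, then at most $\theta(N'-1)+2\theta<3\theta N'$ of its special ports have been used. Take an unused special port $c$, a free link of $c$, and an available feeder of depth two meeting this link only in its root $c'$. These form a junction, a contradiction.

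\emph{The process is short.}
Suppose that there are $N$ hubs. Take one spare port from each hub which still has one. Each was poor when its hub was claimed, so by Lemma~\ref{degen}(b) there are at most $4K\alpha$ such hubs. A feeder from (R2) uses at most $k^3$ ports, and a junction uses at most $3k^2$. Hence
\[
N\le4K\alpha+\frac{k^3|U|+3k^2\theta N}{6k^2\theta},
\]
and so $N\le8K\alpha+|U|$. Thus after $O(\alpha+|U|)$ moves every vertex of $U$ has a feeder, and there is only one class.

\emph{Finishing the construction.}
If the number of junctions is odd, Builder claims a free link of an unused special port. The corresponding edge, called the \emph{stub}, is used as a path from that port to a new terminal. The set $\T$ of all terminals now has even size. Builder applies Lemma~\ref{switches} to $\T$ and stops.

An even number of corners remain open. By Lemma~\ref{pairing}, they are the ends of disjoint \emph{closing paths} with interiors in $R$. Let $R_0$ be the union of these interiors. Let $X_0$ consist of the set $z_0$ of each switch and the set $z(S_0,t_0)\sm S_0$ of each hub. Every claimed set has bounded size, and both $|R_0|$ and the number of moves are $O(\alpha+|U|)$. This determines $q$ and $C_3$.

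\emph{Correcting the residues.}
Let $\Sigma$ and $U_0$ satisfy \eqref{cong}. Complete the feeder of each $u\in U$, taking $\lambda=0$ if $u\in U_0$, $\lambda=1$ if $u\in V(\Sigma)$, and $\lambda=2$ otherwise. Set the junctions arbitrarily and give each switch its first setting. Include the stub, the wires and the closing paths.

Let $V^*$ consist of $U_0$, $R_0$, and the vertices of $\bigcup z_i\sm X_0$ outside the hubs. Our paths put load two on each vertex of $V^*$. They put load one on each vertex of $V(\Sigma)$ and on each of the $M+1$ terminals of each hub. All their remaining load lies on ports. By \eqref{cong}, $2|V^*|+2|\Sigma|$ is divisible by $h$. So the total load on the ports is divisible by $h$.

We claim that if the ports of a class have total load $0$ modulo $h$, then its internal junctions can be reset so that the same holds for each of its hubs. We argue by induction along the sequence of unions, the case of a single hub being trivial. Suppose that the class was formed from $\mathcal A_1,\dots,\mathcal A_j$. The junctions between these form a $\theta$-edge-connected multigraph $G$. Identify their settings with orientations of $G$, directing each junction away from the class whose feeder receives load two at its root.

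By \eqref{feed}, the load on the ports of $\mathcal A_i$ is $\beta_i+d^+(\mathcal A_i)$ modulo $h$, where $\beta_i$ does not depend on the orientation. Our assumption says that $\sum\beta_i+e(G)\equiv0$. Theorem~\ref{thomassen} gives an orientation with $d^+(\mathcal A_i)\equiv-\beta_i$ for all $i$. Resetting the internal junctions of $\mathcal A_i$ affects no port outside $\mathcal A_i$, so induction proves the claim. We apply it to the final class.

\emph{Passing through the hubs.}
Consider a hub with $n_1$ ports of load one and $n_2$ ports of load two, so that $n_1+2n_2\equiv0\pmod h$. List its terminals and its ports of load one in the order $t_0,p_1,t_1,\dots,p_M,t_M$. The list has even length. Join its first and second entries, its third and fourth, and so on, by paths of length two in the base. These paths are disjoint, they avoid the other ports, and each has a terminal as an end. Let $S$ consist of their vertices and the ports of load two. Then
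\[
|S|\equiv\frac{M+1+n_1}{2}+n_2\equiv0\pmod{k-1}.
\]
So by Lemma~\ref{cone} we may take $z_i'=z(S,t_0)$ for this hub.

\emph{Forming one cycle.}
The pairs of $\Sigma$, the junction edges, the stub and the feeder edges in use form a linear forest. Indeed, each feeder edge either starts a new path or extends a path through new vertices. Adding the paths in the hubs creates no cycle, as each has an end at a terminal not yet covered. We obtain a linear forest whose set of ends is $\T$. With the wires, the closing paths and any settings of the switches, it forms disjoint cyclic chains of paths, each passing through a switch.

We finish with the usual switching argument, a version of which appears in~\cite[Lemma 3.2]{AHS}. Choose the settings of the switches to minimise the number of chains. If the two paths of a switch lay in different chains, changing its setting would unite them. So all four corners of each switch lie in one chain. The wires connect the switches, so there is only one chain, and it is a cycle in $H+\Sigma$. Finally, for each switch in its second setting, obtain $z_i'$ from $z_i$ by \eqref{switch}. Put $z_i'=z_i$ for all remaining claims outside the hubs. The cycle then has the required vertex set.
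\end{proof}

All the lemmas of Section~\ref{method} are now proved, and Theorem~\ref{main} follows.

\section{Avoiding Hamilton cycles and perfect matchings}\label{avoid}

Both examples are versions of the standard space and divisibility barriers.

\begin{proof}[Proof of Proposition~\ref{constr}]
For (a), take disjoint sets $I,J$ with $|I|=t+1$ and $|J|=(k-2)t-1$. Let the edges be all $k$-sets with at most one vertex in $I$. The independence number is $|I|+k-2=t+k-1$. Deleting at most $|J|-k+1=(k-2)t-k$ vertices leaves at least $k$ vertices, including $k-1$ from $J$, and so leaves a connected $k$-graph. A loose Hamilton cycle would have $t$ edges, which cannot cover $I$.

For (b), label $kt$ vertices with elements of $\mathbb Z_k$, so that each label occurs at least $t-1$ times and the sum of all labels is nonzero. Let the edges be the $k$-sets whose labels sum to zero. Then there is no perfect matching. Any $k$ vertices with the same label form an edge, so $\alpha\le k(k-1)$. After fewer than $t-k$ vertices are deleted, each label still occurs at least $k$ times. Since $k\ge3$, any two remaining vertices then lie in a common edge.
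\end{proof}

\end{document}
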